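\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\J{\mathbb{J}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Gc{\mathcal{G}}
\def\Nc{\mathcal{N}}
\def\Wc{\mathcal{W}}
\def\bx{\mathbf{x}}
\def\1{\mathbf{1}}
\def\Re{\operatorname{Re}}
\def\eps{\varepsilon}

\title{Branching diffusion representation of fully nonlinear PDEs on arbitrary time intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henry-Labord\`ere, Oudjane, Tan, Touzi and Warin represented solutions of semilinear parabolic PDEs by branching diffusions, for polynomial nonlinearities and small maturities. We obtain a representation for smooth, uniformly parabolic, fully nonlinear equations. It holds on every interval on which the solution is bounded in $C^{2+\alpha}$, with no smallness or convexity condition. The estimators of the solution, its gradient and its Hessian are unbiased and have finite variance, and the tree has finite expected size. For nonlinearities with a bounded Fourier moment, our bounds do not depend on the dimension $d$, and accuracy $\eps$ costs $O(d^3\eps^{-2})$ operations. The main device is a particle which occupies two points, estimates an increment of the solution, and learns its own diffusion coefficient from auxiliary offspring. In the original semilinear setting, a simpler construction is valid up to the blow-up time.
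\end{abstract}

\section{Introduction}

This paper constructs unbiased Monte Carlo estimators, with finite variance and finite expected cost, for the solution of
$$
\partial_tu+F(t,x,u,Du,D^2u)=0\quad\mbox{on }[0,T)\times\R^d,\qquad u(T,\cdot)=g.
$$

Our starting point is the theorem of Henry-Labord\`ere, Oudjane, Tan, Touzi \& Warin \cite[Theorems 3.5 and 3.12]{HOTTW}, which writes $u$ as the expectation of a product over a marked branching diffusion. It has three restrictions. The nonlinearity is a polynomial, or a power series, in $(u,Du)$. The maturity or the nonlinearity is small. The equation is semilinear: by \cite[Section 4]{HOTTW}, the analogous product with second order weights is not integrable, even for a linear equation. We remove all three.
\begin{itemize}
\item Theorem \ref{thm:main} represents $(u,Du,D^2u)$ for fully nonlinear equations and any $T$. The variance and the expected number of particles are bounded in terms of $T$, the ellipticity constant, a $C^{2+\alpha}$ norm of $u$ and a Fourier norm of the nonlinearity, with no other dependence on $d$.
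\item In a fixed dimension, this covers every $C^{2+\alpha}$ solution of every smooth uniformly parabolic equation (Proposition \ref{prop:smooth}). Proposition \ref{prop:exist} gives a class for which the bounds are dimension-free under conditions on the data alone.
\item In the setting of \cite{HOTTW}, with a general diffusion, a Lipschitz terminal condition and a polynomial generator, a representation holds as long as $u$ and $Du$ stay bounded (Theorem \ref{thm:semi} and Corollary \ref{cor:poly}).
\end{itemize}

Several works have addressed the maturity restriction. Bouchard, Tan \& Warin \cite{BTW} reach any horizon by Picard iteration and localization, which gives a convergent approximation in place of an exact representation. The voting models of An, Henderson \& Ryzhik \cite{AHR} are exact, and concern polynomials in $u$ alone. Warin \cite{W1} observed numerically that averaging independent subtrees extends the usable maturity, and we use this idea. The multilevel Picard method \cite{HJKNW,HJK} solves semilinear heat equations with Lipschitz nonlinearity for any $T$. It is biased, and its cost is bounded by a polynomial in $d$ times $\eps^{-2-\delta}$, for each $\delta>0$. We ask for more smoothness and obtain the exponent $2$.

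Less is known in the fully nonlinear case. The schemes in \cite{W1,W2} use coupled ``ghost'' particles to compensate the Hessian weight. They are the closest precursors of our pairs, but their convergence is not proved there when the equation is nonlinear in $D^2u$. Nguwi, Penent \& Privault \cite{NPP} give a fully nonlinear Feynman--Kac formula which involves derivatives of all orders of the data. It rests on an integrability hypothesis, which is verified for short times; see also Huang \& Privault \cite{HP} for the semilinear case. We know of no earlier unbiased estimator with finite variance and finite expected cost for general smooth fully nonlinear equations on arbitrary intervals.

Here is an informal description of the method, for $d=1$ and $\partial_tu+\frac12u_{xx}+f(u_{xx})=0$. Put $v=u_{xx}$. For $p>-1/2$, let $P^p$ be the heat semigroup with variance $1+2p$. Then
\begin{equation}\label{eq:intro}
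v(t,\cdot)=P^p_{T-t}\,g''+\int_0^{T-t}\partial_{xx}P^p_\tau\big(f(v)-pv\big)(t+\tau,\cdot)\,d\tau .
\end{equation}
The kernel of $\partial_{xx}P^p_\tau$ has total variation of order $1/\tau$, which is the obstruction found in \cite{HOTTW}. Since it annihilates constants, it only sees increments between points $X,Y$ at distance of order $\sqrt\tau$. These have the form
$$
\Big(\int_0^1f'\big(\lambda v(X)+(1-\lambda)v(Y)\big)d\lambda-p\Big)\,\big(v(X)-v(Y)\big).
$$
We assign the second factor to one particle, located at the pair $(X,Y)$, whose output should be of order $|X-Y|^\alpha$. The recursion for pairs is scale invariant, so a short maturity would not make it contract. The contraction comes from the first factor, which is small at small scales if $p$ is close to $f'(v(t,x))$. This number is unknown. However, \eqref{eq:intro} is exact for every $p$, so a particle may estimate it from auxiliary offspring without creating any bias. At large scales we average many subtrees. This does not make the population explode, because large scales consume time.

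The construction is thus a randomized form of the proof of the Schauder estimates by freezing coefficients. For linear equations, freezing underlies the unbiased schemes of \cite{BK,HTT}, and dimension-free Schauder estimates can be found in \cite{PZ,KP}. To handle non-polynomial functions, we combine a Fourier representation in the style of Barron \cite{Barron} with the classical Poisson estimator of an exponential \cite{BhK,BPRF}. Other unbiased estimators of a function of a mean are given in \cite{BGP}.

Section \ref{sec:branching} defines the particle system, and Section \ref{sec:main} proves the representation. Section \ref{sec:further} returns to the semilinear setting of \cite{HOTTW}. Section \ref{sec:MC} discusses the cost and the limits of the algorithm.

\section{The marked branching diffusion with pairs}\label{sec:branching}

\subsection{Fully nonlinear PDE with a nonlinearity in Fourier form}

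Let $\mathbb S^d$ be the space of symmetric $d\times d$ matrices, and $\J:=\R\times\R^d\times\mathbb S^d$, with elements $\theta=(\theta_0,\theta_1,\theta_2)$. Matrices carry the Frobenius norm $|\cdot|$, and $\J$ carries the resulting Euclidean structure. We write $J\phi:=(\phi,D\phi,D^2\phi)$ and
$$
\|\phi\|_{C^\alpha}:=\max\Big\{\sup_x|\phi(x)|,\ \sup_{x\ne y}\frac{|\phi(x)-\phi(y)|}{|x-y|^\alpha}\Big\}.
$$
The norm of $L^q(\P)$ is $\|\cdot\|_q$, and $W$ is a standard Brownian motion in $\R^d$. Throughout, we fix $T>0$, $\alpha\in(0,1)$, $K\ge1$ and $q\ge2$.

We write the equation as
\begin{equation}\label{eq:PDE}
\partial_tu+\tfrac12\Delta u+f(t,x,Ju)=0\quad\mbox{on }[0,T)\times\R^d,\qquad u(T,\cdot)=g,
\end{equation}
with $g\in C^2(\R^d)$ and
\begin{equation}\label{eq:f}
f(t,x,\theta)=\Re\int c_\zeta(t,x)\,e^{i\xi_\zeta\cdot\theta}\,\nu(d\zeta).
\end{equation}
Here $\nu$ is a probability measure on some parameter space, and $\xi_\zeta\in\J$ and $c_\zeta(t,x)\in\mathbb C$ are jointly measurable. Every smooth nonlinearity has this form on bounded sets, see Section \ref{sec:explicit}. We denote by $\nabla f$ the gradient in $\theta$, and by $\nabla_2f$ its matrix component.

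The particles will follow linearizations of \eqref{eq:PDE} with slopes in
$$
\Cc:=\big\{p\in\J:\ |p|\le K^2,\ A_p:=I+2p_2\ge K^{-1}I\big\}.
$$
For $p\in\Cc$, the semigroup generated by $\frac12\Delta+p\cdot J$ is
$$
P^p_\tau\phi(x):=e^{p_0\tau}\,\E\big[\phi(x+p_1\tau+A_p^{1/2}W_\tau)\big].
$$
Define $\Pi:\J\to\Cc$ as follows. First replace each eigenvalue of $p_2$ by its maximum with $(K^{-1}-1)/2$, then project onto the ball $\{|p|\le K^2\}$. Both steps are projections onto closed convex sets containing $0$, and the second preserves the first constraint. Hence $\Pi$ is $1$-Lipschitz, takes values in $\Cc$, and is the identity on $\Cc$.

\subsection{Branching processes with adaptive offspring}

Let $\mathsf S$ be a measurable space of states. Particles are labelled by finite words of integers, and the labels carry i.i.d.\ random seeds. A \emph{branching rule} tells a particle to create children one at a time, and finally to return a real number. Each decision (the state of the next child, or stopping and the value to return) is a measurable function of the particle's state, its seed, and the values returned by its earlier children. The children obey the same rule. Starting from one particle in state $a$, let $\Nc(a)\le\infty$ be the total number of particles created. When it is finite, let $\psi(a)$ be the value returned by the root.

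For a probability kernel $\kappa$ from $\mathsf S$ to $\R$, the \emph{one-step experiment} runs the rule for the root only. A child in state $a'$ then returns a fresh sample of $\kappa(a',\cdot)$. The next statement reduces everything to this experiment. Its proof adapts the truncation in \cite[Proposition 3.4]{HOTTW}.

\begin{Proposition}\label{prop:verif}
Let $V,\bar w,\Phi:\mathsf S\to\R$ be measurable, with $|V|\le\bar w$ and $\Phi\ge1$. Call $\kappa$ admissible if each $\kappa(a,\cdot)$ has mean $V(a)$ and $q$-th absolute moment at most $\bar w(a)^q$. Suppose that, for every admissible $\kappa$ and every $a$, in the one-step experiment from $a$:

{\rm(a)} the sum of $\Phi$ over the states of the children has expectation at most $\frac34\Phi(a)$;

{\rm(b)} the returned value has mean $V(a)$ and $L^q$ norm at most $\bar w(a)$.

\noindent Then $\E[\Nc(a)]\le4\Phi(a)$, $\E[\psi(a)]=V(a)$ and $\|\psi(a)\|_q\le\bar w(a)$.
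\end{Proposition}

\begin{proof}
Give the root generation $0$. In the $k$-th truncated run, each particle of generation $k$ has no children and returns the value of $V$ at its state. Let $\psi_k(a)$ be the output of the root and $\kappa_k(a,\cdot)$ its law. The kernel $\kappa_0$ is admissible. By (a), (b) and induction, every truncated run is a.s.\ finite and every $\kappa_k$ is admissible.

Whether a given label is created, and in which state, does not depend on the seeds of that label and its descendants. So in the $k$-th run, conditionally on its creation and its state, a particle of generation $j<k$ performs the one-step experiment with kernel $\kappa_{k-j-1}$. By (a), the expected sum of $\Phi$ over generation $j\le k$ is at most $(3/4)^j\Phi(a)$.

Let $\Omega_k$ be the event that generation $k$ of the $k$-th run is empty. Then $\P(\Omega_k^c)\le(3/4)^k\Phi(a)$. On $\Omega_k$ the truncation is never used, so this run coincides with all later ones and with the untruncated run. Thus the events $\Omega_k$ increase to an event of probability one, $\E[\Nc(a)\1_{\Omega_k}]\le4\Phi(a)$, and a.s.\ $\psi_k(a)=\psi(a)$ for large $k$. We conclude by monotone convergence, Fatou's lemma, and the uniform integrability of the $L^q$-bounded sequence $(\psi_k(a))_k$.
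\end{proof}

\subsection{The branching rule}\label{sec:rule}

A \emph{site} $\bx$ is either a single point $x\in\R^d$ or an ordered pair $(x,y)$ of distinct points. We set
$$
\phi[\bx]:=\phi(x),\quad r:=1\quad\mbox{for a single point};\qquad
\phi[\bx]:=\phi(x)-\phi(y),\quad r:=|x-y|\quad\mbox{for a pair}.
$$
The site $\bx+z$ is obtained by translating each point by $z$. A state is a triple $a=(t,\bx,\ell)$, with a birth time $t\in[0,T]$ and a mark $\ell\in\J$. Its task is to estimate $\ell\cdot Ju(t,\cdot)[\bx]$, and its size is
$$
w(a):=|\ell|\,r^\alpha .
$$
Lifetimes have the probability density
\begin{equation}\label{eq:rho}
\rho_r(\tau):=\frac{\alpha(1-\alpha)}{2}\,r^{-\alpha}\,\tau^{\alpha/2-1}\min\Big(1,\frac r{\sqrt\tau}\Big),\qquad\tau>0.
\end{equation}

The rule has one parameter, an integer $n\ge1$, and it uses two subroutines. In both, $\pi$ is a probability measure on $\R^d$ supported on at most two points. Every call uses new random variables and new children.

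\begin{itemize}
\item \emph{The exponential $\Ec(t,\pi,\xi)$.} Let $\Lambda:=n(1+|\xi|^2)$. Draw $N$ from the Poisson law of mean $\Lambda$, and $x_1,\dots,x_N$ independently from $\pi$. Create children in the states $(t,x_j,\xi)$, with outputs $\psi_j$, and put
$$
\Ec(t,\pi,\xi):=\prod_{j=1}^N\Big(1+\frac{i\psi_j}{\Lambda}\Big).
$$
\item \emph{The slope $\Gamma(t,x,\pi)$.} Draw $\zeta_1,\dots,\zeta_n$ independently from $\nu$, and put
$$
\Gamma(t,x,\pi):=\frac1n\sum_{j=1}^n\Re\big(i\,c_{\zeta_j}(t,x)\,\Ec(t,\pi,\xi_{\zeta_j})\big)\,\xi_{\zeta_j}\ \in\J.
$$
\end{itemize}

A particle in state $(t,\bx,\ell)$ acts as follows.
\begin{enumerate}
\item A single particle takes $p:=0$. A pair $(x,y)$ takes $p:=\Pi\big(\Gamma(t,x,\delta_x)\big)$.

\item Draw $\tau$ with density $\rho_r$ and standard Gaussian vectors $Z_0,\dots,Z_3$ in $\R^d$, independently. Put $s:=t+\tau$ and
$$
\psi_g:=e^{p_0(T-t)}\,\ell\cdot Jg\big[\bx+p_1(T-t)+\sqrt{T-t}\,A_p^{1/2}Z_0\big].
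$$
If $s\ge T$, return $\psi_g$.

\item Otherwise let $\Sigma:=(\tau A_p/3)^{1/2}$, and choose a point $z$ and a weight $H$:
\begin{itemize}
\item for a single particle, $(z,H):=(x,1)$;
\item for a pair with $\tau\le r^2$, $(z,H):=(x,2)$ or $(y,-2)$, with equal probabilities;
\item for a pair with $\tau>r^2$, $z$ is uniform on the segment $[x,y]$ and $H:=(x-y)\cdot\Sigma^{-1}Z_3$.
\end{itemize}
Let $v:=\Sigma^{-1}(\ell_1+\ell_2\Sigma^{-1}Z_2)$, $\hat v:=v/|v|$ (a fixed unit vector if $v=0$), and $\eta:=\hat v\cdot Z_1$. Put
\begin{align*}
X&:=z+p_1\tau+\Sigma(Z_1+Z_2+Z_3), & Y&:=X-\eta\,\Sigma\hat v,\\
\omega_0&:=e^{p_0\tau}H\ell_0, & \omega&:=e^{p_0\tau}H|v|\eta .
\end{align*}
Note that $X\ne Y$ a.s.

\item Draw $\zeta$ from $\nu$, and $\lambda$ uniformly in $[0,1]$. Let $M$ be the average output of $n$ children in state $(s,X,p)$, and compute
$$
\Ec:=\Ec(s,\delta_X,\xi_\zeta),\qquad \ell':=\Gamma\big(s,Y,\lambda\delta_X+(1-\lambda)\delta_Y\big)-p .
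$$

\item Let $a':=(s,(X,Y),\ell')$. If $\tau>1/n$, let $\Psi$ be the average output of $n$ children in state $a'$. If $\tau\le1/n$, toss a fair coin. On heads, $\Psi$ is twice the output of one child in state $a'$. On tails, $\Psi:=0$.

\item Return
\begin{equation}\label{eq:psi}
\psi:=\psi_g+\frac{\omega_0}{\rho_r(\tau)}\Big(\Re\big(c_\zeta(s,X)\Ec\big)-M\Big)
+\frac{\omega}{\rho_r(\tau)}\Big(\Re\big((c_\zeta(s,X)-c_\zeta(s,Y))\Ec\big)+\Psi\Big).
\end{equation}
\end{enumerate}
The rule uses the data $(\nu,\xi,c,g)$ and the numbers $T,\alpha,K,n$, but no values of the solution.

\section{The representation theorem}\label{sec:main}

\subsection{Representation of fully nonlinear PDEs}

\begin{Assumption}\label{ass:f}
We have $\int|\xi_\zeta|^q\nu(d\zeta)\le K^q$. Each $c_\zeta$ is continuous and, for $0\le t\le t+\tau\le T$ and $x\in\R^d$,
$$
\|c_\zeta(t,\cdot)\|_{C^\alpha}\le K,\qquad \E\big|c_\zeta(t+\tau,x+W_\tau)-c_\zeta(t,x)\big|\le K\tau^{\alpha/2}.
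$$
\end{Assumption}

In particular $\|f(t,\cdot,\theta)\|_{C^\alpha}\le K$, and
\begin{equation}\label{eq:gradf}
\nabla f(t,x,\theta)=\int\Re\big(i\,c_\zeta(t,x)e^{i\xi_\zeta\cdot\theta}\big)\,\xi_\zeta\,\nu(d\zeta),\qquad|\nabla f|\le K^2 .
\end{equation}

\begin{Assumption}\label{ass:u}
Equation \eqref{eq:PDE} has a solution $u\in C^{1,2}([0,T)\times\R^d)$ such that $U:=Ju$ is continuous on $[0,T]\times\R^d$ and, for all $(t,x)$,
$$
\|U(t,\cdot)\|_{C^\alpha}\le K,\qquad I+2\nabla_2f\big(t,x,U(t,x)\big)\ge K^{-1}I .
$$
\end{Assumption}

The last condition is uniform parabolicity along the solution. Both $K$ and $T$ may be arbitrarily large.

\begin{Theorem}\label{thm:main}
There are constants $R$ and $n_0$, depending only on $(T,\alpha,K,q)$, with the following property. Let $d\ge1$, let Assumptions \ref{ass:f} and \ref{ass:u} hold, and let $n\ge n_0$. Then, for every state $a=(t,\bx,\ell)$, the rule of Section \ref{sec:rule} terminates a.s., and
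$$
\E[\psi(a)]=\ell\cdot Ju(t,\cdot)[\bx],\qquad\|\psi(a)\|_q\le R\,w(a),\qquad\E[\Nc(a)]\le N_*,
$$
where $N_*<\infty$ depends only on $(T,\alpha,K,n)$. In particular, $u(t,x)=\E\big[\psi(t,x,(1,0,0))\big]$.
\end{Theorem}

We prepare the proof with three lemmas. In this subsection, $C$ denotes constants which depend only on $(T,\alpha,K,q)$. They never depend on $d$, $n$ or $R$.

\begin{Lemma}\label{lem:poisson}
Let $\Lambda\ge q/2$, and let $\gamma_1,\gamma_2,\dots$ be i.i.d.\ real random variables with $\|\gamma_1\|_q^2\le\Lambda$. Let $N$ be an independent Poisson variable of mean $\Lambda$. Then $\Ec:=\prod_{j\le N}(1+i\gamma_j/\Lambda)$ satisfies $\E[\Ec]=e^{i\E[\gamma_1]}$ and $\|\Ec\|_q\le3$.
\end{Lemma}

\begin{proof}
By Minkowski's inequality in $L^{q/2}$, and since $e^b\le1+2b$ for $b\in[0,1]$,
$$
\E\big|1+i\gamma_1/\Lambda\big|^q=\E\big(1+\gamma_1^2/\Lambda^2\big)^{q/2}\le(1+1/\Lambda)^{q/2}\le1+q/\Lambda .
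$$
The identity $\E[b^N]=e^{\Lambda(b-1)}$ gives $\E|\Ec|^q\le e^q$. The same identity with $b=1+i\E[\gamma_1]/\Lambda$ gives the mean.
\end{proof}

The next lemma replaces the automatic differentiation formula of \cite{HOTTW}.

\begin{Lemma}\label{lem:kernel}
Fix $p\in\Cc$, $\tau\in(0,T]$, a site $\bx$ and $\ell\in\J$. Define $X,Y,\omega_0,\omega$ as in Step 3. Then, for every bounded measurable $\phi$,
\begin{equation}\label{eq:kernel}
\ell\cdot JP^p_\tau\phi[\bx]=\E\big[\omega_0\phi(X)+\omega\,(\phi(X)-\phi(Y))\big].
\end{equation}
Moreover,
\begin{equation}\label{eq:weight}
\big\|\,|\omega_0|+|\omega|\,|X-Y|^\alpha\big\|_{2q}\le C\,|\ell|\,r^\alpha\rho_r(\tau).
\end{equation}
\end{Lemma}

\begin{proof}
(i) Let $S\phi(z):=\E[\phi(z+\Sigma Z_1)]$. Then $P^p_\tau\phi=e^{p_0\tau}(S^3\phi)(\cdot+p_1\tau)$, and $DS\phi(z)=\E[\phi(z+\Sigma Z_1)\Sigma^{-1}Z_1]$. We put at most one derivative on each factor $S$. For deterministic $z$ and $b\in\R^d$, this gives
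\begin{align*}
\ell\cdot JP^p_\tau\phi(z)&=e^{p_0\tau}\,\E\big[(\ell_0+v\cdot Z_1)\phi(X)\big],\\
b\cdot D(\ell\cdot JP^p_\tau\phi)(z)&=e^{p_0\tau}\,\E\big[(b\cdot\Sigma^{-1}Z_3)(\ell_0+v\cdot Z_1)\phi(X)\big].
\end{align*}
In the first two cases of Step 3 we use the first formula. In the third we integrate the second formula along $[x,y]$, with $b=x-y$. In all cases $\ell\cdot JP^p_\tau\phi[\bx]=\E[(\omega_0+\omega)\phi(X)]$.

Given $(z,H,Z_2,Z_3)$, the variable $\eta$ is standard normal and independent of $Z_1-\eta\hat v$, hence of $Y$. So $\E[\omega\phi(Y)]=0$, and \eqref{eq:kernel} follows.

(ii) The eigenvalues of $A_p$ lie in $[K^{-1},1+2K^2]$. Thus $\Sigma$ and $\Sigma^{-1}$ have operator norms at most $C\tau^{1/2}$ and $C\tau^{-1/2}$, and $|X-Y|\le C\sqrt\tau\,|\eta|$. For any matrix $B$, the singular value decomposition and Minkowski's inequality give $\|BZ_2\|_{2q}\le C|B|$. Hence $\|v\|_{2q}\le C(|\ell_1|\tau^{-1/2}+|\ell_2|\tau^{-1})$. Since $H$, $v$ and $\eta$ are independent, the left side of \eqref{eq:weight} is at most
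\begin{equation}\label{eq:weight2}
C\,\|H\|_{2q}\big(|\ell_0|+|\ell_1|\tau^{(\alpha-1)/2}+|\ell_2|\tau^{\alpha/2-1}\big).
\end{equation}
As $\tau\le T$, the bracket is at most $C|\ell|\tau^{\alpha/2-1}$, and $\|H\|_{2q}\le C\min(1,r/\sqrt\tau)$ in all three cases. Comparison with \eqref{eq:rho} gives \eqref{eq:weight}.
\end{proof}

For $p\in\Cc$, put $G_p:=f(\cdot,U)-p\cdot U$. Then $\|G_p(t,\cdot)\|_{C^\alpha}\le C$ and $\partial_tu+\frac12\Delta u+p\cdot Ju+G_p=0$. We apply $J$ to the Feynman--Kac formula for this linear equation. For $t\le t'\le T$, we get
\begin{equation}\label{eq:duhamel}
U(t,\cdot)=P^p_{t'-t}U(t',\cdot)+\int_0^{t'-t}JP^p_\tau G_p(t+\tau,\cdot)\,d\tau .
\end{equation}
Differentiation under the integral is justified by Lemma \ref{lem:kernel} for single sites, which bounds the integrand by $C\tau^{\alpha/2-1}$.

A Brownian motion travels a distance of order $\sqrt{d\tau}$ in time $\tau$. Nevertheless, each component of $U$ changes along it by a dimension-free amount.

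\begin{Lemma}\label{lem:time}
For $\xi\in\J$ and $0\le t<t+\tau\le T$,
$$
\E\big|\xi\cdot\big(U(t+\tau,x+W_\tau)-U(t,x)\big)\big|\le C|\xi|\,\tau^{\alpha/2}.
$$
\end{Lemma}

\begin{proof}
Take $|\xi|=1$ and $\phi:=\xi\cdot U(t+\tau,\cdot)$. By \eqref{eq:duhamel} with $p=0$,
$$
\big|\E[\phi(x+W_\tau)]-\xi\cdot U(t,x)\big|\le C\tau^{\alpha/2}.
$$
The function $\tilde\phi(x):=\inf_y\{\phi(y)+K\tau^{(\alpha-1)/2}|x-y|\}$ is Lipschitz with constant $K\tau^{(\alpha-1)/2}$. Since $b^\alpha\le\tau^{\alpha/2}+\tau^{(\alpha-1)/2}b$ for $b\ge0$, we have $0\le\phi-\tilde\phi\le K\tau^{\alpha/2}$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}\tilde\phi(x+W_\tau)\le K^2\tau^\alpha$. Therefore $\E|\phi(x+W_\tau)-\E[\phi(x+W_\tau)]|\le2K\tau^{\alpha/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition \ref{prop:verif} with $V(a):=\ell\cdot U(t,\cdot)[\bx]$ and $\bar w:=Rw$. For the moment, we only require $R\ge K$ and $n\ge\max(R^2,q)$. Note that $|V|\le Kw$. Fix an admissible kernel and a state $a=(t,\bx,\ell)$, and consider the one-step experiment.

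\medskip\noindent
(i) \emph{The subroutines.} For i.i.d.\ variables $\gamma_j$ with values in a Euclidean space of any dimension, Burkholder's square function inequality for Hilbert-valued martingales \cite{Burk} gives
\begin{equation}\label{eq:MZ}
\Big\|\frac1n\sum_{j=1}^n\gamma_j-\E[\gamma_1]\Big\|_q\le\frac{2q}{\sqrt n}\,\|\gamma_1\|_q .
\end{equation}
Since $R\le\sqrt n$, the average output of $n$ children in a state $a'$ has mean $V(a')$ and $L^q$ norm at most $(K+2q)w(a')$.

Write $U(t',\pi):=\int U(t',z)\pi(dz)$. In a call of $\Ec(t',\pi,\xi)$, the outputs of the children are i.i.d., with mean $\xi\cdot U(t',\pi)$ and $L^q$ norm at most $R|\xi|\le\sqrt\Lambda$. By Lemma \ref{lem:poisson},
\begin{equation}\label{eq:E}
\E[\Ec(t',\pi,\xi)]=e^{i\xi\cdot U(t',\pi)},\qquad\|\Ec(t',\pi,\xi)\|_q\le3 .
\end{equation}
Each summand of $\Gamma=\Gamma(t',x',\pi)$ therefore has $L^q$ norm at most $3K^2$. By \eqref{eq:gradf} and \eqref{eq:MZ},
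\begin{equation}\label{eq:Gamma}
\E[\Gamma]=\nabla f\big(t',x',U(t',\pi)\big),\qquad\|\Gamma-\E[\Gamma]\|_q\le Cn^{-1/2}.
\end{equation}
When the arguments of a call are random, these statements hold conditionally on everything that precedes it.

\medskip\noindent
(ii) \emph{After a short lifetime, the new mark is small.} On $\{s<T\}$, let
$$
\bar p:=\nabla f\big(s,Y,\lambda U(s,X)+(1-\lambda)U(s,Y)\big),\qquad\Theta:=|\bar p-p|\le2K^2 .
$$
Let $B:=\{\tau\le1/n,\ s<T\}$. We claim that
\begin{equation}\label{eq:small}
\E[\1_B\Theta]\le Cn^{-\alpha/4}.
\end{equation}
If $r\ge n^{-1/4}$, which includes all single particles, then \eqref{eq:rho} gives $\P(B)\le r^{-\alpha}n^{-\alpha/2}\le n^{-\alpha/4}$, and the claim follows.

Consider now a pair with $r<n^{-1/4}$. The slope $p^*:=\nabla f(t,x,U(t,x))$ belongs to $\Cc$, by \eqref{eq:gradf} and Assumption \ref{ass:u}. Hence $\Pi(p^*)=p^*$, and \eqref{eq:Gamma} gives $\E|p-p^*|\le Cn^{-1/2}$.

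It remains to compare $\bar p$ with $p^*$. We work on $B$, and write $\E'$ for the expectation given $(p,\tau)$. The point $X^0:=x+\sqrt{\tau/3}\,(Z_1+Z_2+Z_3)$ has the conditional law of $x+W_\tau$. In the Frobenius norm, $|A_p^{1/2}-I|\le|A_p-I|\le2K^2$. Hence
$$
\E'|X-X^0|\le r+K^2\tau+2K^2\sqrt\tau,\qquad\E'|Y-X|\le C\sqrt\tau .
$$
Both bounds are at most $Cn^{-1/4}$. Let $X'$ be either $X$ or $Y$. We pass from $(s,X')$ to $(s,X^0)$ by H\"older continuity and Jensen's inequality. We then pass from $(s,X^0)$ to $(t,x)$ by Assumption \ref{ass:f} and Lemma \ref{lem:time}. For every fixed $\zeta$, this yields
$$
\E'|c_\zeta(s,X')-c_\zeta(t,x)|\le Cn^{-\alpha/4},\qquad
\E'\big|\xi_\zeta\cdot(U(s,X')-U(t,x))\big|\le C|\xi_\zeta|\,n^{-\alpha/4}.
$$
By \eqref{eq:gradf},
$$
|\bar p-p^*|\le\int|\xi_\zeta|\Big(|c_\zeta(s,Y)-c_\zeta(t,x)|+K\!\!\sum_{X'\in\{X,Y\}}\!\!\big|\xi_\zeta\cdot(U(s,X')-U(t,x))\big|\Big)\nu(d\zeta).
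$$
As $\int|\xi_\zeta|^2\nu(d\zeta)\le K^2$, we get $\E'|\bar p-p^*|\le Cn^{-\alpha/4}$. This proves \eqref{eq:small}.

\medskip\noindent
(iii) \emph{The moment bound.} Let $\Gc$ be generated by Steps 1--3 and $\lambda$, and let $\|\cdot\|_{q,\Gc}$ be the conditional $L^q$ norm. By (i), on $\{s<T\}$,
$$
\|\Ec\|_{q,\Gc}\le3,\qquad\|M\|_{q,\Gc}\le C,\qquad\|\ell'\|_{q,\Gc}\le\Theta+Cn^{-1/2}.
$$
To bound $\Psi$, condition first on $\ell'$. If $\tau>1/n$, then (i) gives $\|\Psi\|_{q,\Gc}\le C|X-Y|^\alpha$. If $\tau\le1/n$, then admissibility and $R\le\sqrt n$ give
$$
\|\Psi\|_{q,\Gc}\le2R\,|X-Y|^\alpha\big(\Theta+Cn^{-1/2}\big)\le(2R\Theta+C)\,|X-Y|^\alpha .
$$
Put $Q:=\1_{\{s<T\}}\big(|\omega_0|+|\omega||X-Y|^\alpha\big)/\rho_r(\tau)$. From \eqref{eq:psi} and the H\"older bound on $c_\zeta$, we obtain
$$
\|\psi-\psi_g\|_{q,\Gc}\le Q\,(C+2R\,\1_B\Theta).
$$
We have $|\psi_g|\le Cw(a)$, because $Jg=U(T,\cdot)$. We have $\|Q\|_{2q}\le Cw(a)$, by \eqref{eq:weight} applied conditionally on $(p,\tau)$. Finally, $\|\1_B\Theta\|_{2q}\le Cn^{-\alpha/(8q)}$, by \eqref{eq:small} and the boundedness of $\Theta$. H\"older's inequality now gives
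$$
\|\psi\|_q\le C_0\big(1+R\,n^{-\alpha/(8q)}\big)\,w(a),
$$
with a constant $C_0\ge K$ depending only on $(T,\alpha,K,q)$. We choose
$$
R:=2C_0,\qquad n_0:=\big\lceil\max(q,R^{8q/\alpha})\big\rceil .
$$
For $n\ge n_0$, the initial requirements on $R$ and $n$ hold, and $\|\psi\|_q\le Rw(a)$.

\medskip\noindent
(iv) \emph{The mean.} All the terms are integrable by (iii). On $\{s<T\}$, part (i) gives $\E[M|\Gc]=p\cdot U(s,X)$ and $\E[\Psi|\Gc]=\bar p\cdot(U(s,X)-U(s,Y))$. Integrated over $\lambda$, the latter becomes
$$
f(s,Y,U(s,X))-f(s,Y,U(s,Y)),
$$
and subtracting the contribution of $-p$ in $\ell'$, namely $p\cdot(U(s,X)-U(s,Y))$, we find more precisely that
$$
\E[\Psi|\Gc]=(\bar p-p)\cdot\big(U(s,X)-U(s,Y)\big)
$$
is the conditional mean of $\Psi$, the preceding expression being the part due to $\Gamma$ alone. Moreover, by \eqref{eq:f} and \eqref{eq:E}, $\E[\Re(c_\zeta(s,X')\Ec)|\Gc]=f(s,X',U(s,X))$ for $X'\in\{X,Y\}$. Given Steps 1--3, the two large brackets in \eqref{eq:psi} therefore have means $G_p(s,X)$ and $G_p(s,X)-G_p(s,Y)$. By \eqref{eq:kernel}, and since $\tau$ is independent of $p$,
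$$
\E[\psi\,|\,p]=\ell\cdot P^p_{T-t}Jg[\bx]+\int_0^{T-t}\ell\cdot JP^p_\tau G_p(t+\tau,\cdot)[\bx]\,d\tau .
$$
By \eqref{eq:duhamel}, this equals $V(a)$ for every value of $p\in\Cc$. Condition (b) of Proposition \ref{prop:verif} is proved.

\medskip\noindent
(v) \emph{The size of the tree.} A particle calls $\Ec$ at most $2n+1$ times, each time with a frequency drawn from $\nu$. Including the children used for $M$, it creates on average at most $\bar N:=8K^2n^2$ single children. For $\beta>0$, put
$$
\Phi(a):=e^{\beta(T-t)}\ \mbox{ for a single particle},\qquad\Phi(a):=8\bar Ne^{\beta(T-t)}\ \mbox{ for a pair}.
$$
Consider the expected sum of $\Phi$ over the children, divided by $\Phi(a)$. For a pair, it is at most
$$
\tfrac18+\tfrac12+ne^{-\beta/n}.
$$
The three terms come from the single children, from Step 5 with $\tau\le1/n$, and from Step 5 with $\tau>1/n$. A single particle has no children in Step 1, so all its children are born at time $t+\tau$. The bound $\bar N$ also holds given $\tau$, and the ratio is at most
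$$
(\bar N+8\bar Nn)\int_0^\infty e^{-\beta\tau}\rho_1(\tau)\,d\tau .
$$
Both bounds are at most $3/4$ for a sufficiently large $\beta=\beta(\alpha,K,n)$. This is condition (a), and the theorem follows with $N_*:=32\bar Ne^{\beta T}$.
\end{proof}

\subsection{Explicit sufficient conditions}\label{sec:explicit}

We first put smooth nonlinearities in the form \eqref{eq:f}. Let $h\in C^{2k}(\R^m)$ have compact support in an open ball $O$, with $2k>m+q$. Fourier inversion and integration by parts give
\begin{equation}\label{eq:inversion}
h(\theta)=\frac1{(2\pi)^m}\int_{\R^m}\int_O e^{-i\xi\cdot\vartheta}\,(1-\Delta)^kh(\vartheta)\;e^{i\xi\cdot\theta}\,\frac{d\vartheta\,d\xi}{(1+|\xi|^2)^k}.
\end{equation}
Take $\zeta=(\xi,\vartheta)$, with $\nu$ proportional to $(1+|\xi|^2)^{-k}d\xi\,d\vartheta$ on $\R^m\times O$. Then $\xi$ has a finite $q$-th moment, and $c_\zeta$ is a fixed multiple of $e^{-i\xi\cdot\vartheta}(1-\Delta)^kh(\vartheta)$. No Fourier transform has to be computed.

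\begin{Proposition}\label{prop:smooth}
Let $2k>\dim\J+q$. Suppose that $F(t,x,\theta)$ has continuous $\theta$-derivatives of orders $0,\dots,2k$. Suppose that they are bounded, $\alpha$-H\"older in $x$ and $\alpha/2$-H\"older in $t$, uniformly for $\theta$ in bounded sets. Let $u$ be a classical solution of $\partial_tu+F(t,x,Ju)=0$ such that $Ju$ is continuous on $[0,T]\times\R^d$, $\sup_t\|Ju(t,\cdot)\|_{C^\alpha}<\infty$, and $\nabla_2F(t,x,Ju(t,x))$ is uniformly positive definite. Then $u$ solves an equation \eqref{eq:PDE} which satisfies Assumptions \ref{ass:f} and \ref{ass:u} for some $K$.
\end{Proposition}

\begin{proof}
Let $\chi\in C_c^\infty(\J)$ be equal to $1$ on the ball of radius $1+\sup|Ju|$. Put $f:=\chi(\theta)\big(F-\frac12\operatorname{tr}\theta_2\big)$. Then $u$ solves \eqref{eq:PDE}, and $I+2\nabla_2f=2\nabla_2F$ along $u$. Apply \eqref{eq:inversion} to $f(t,x,\cdot)$. The resulting functions $c_\zeta$ are bounded, $\alpha$-H\"older in $x$ and $\alpha/2$-H\"older in $t$, uniformly in $\zeta$. As $\E|W_\tau|^\alpha\le(d\tau)^{\alpha/2}$, Assumption \ref{ass:f} holds for large $K$.
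\end{proof}

\begin{Remark}
Suppose that $F=F(D^2u)$ is smooth, uniformly elliptic, and convex or concave, and that $g\in C_b^\infty$. The Evans--Krylov theory then provides such a solution for every $T$, with some $\alpha\in(0,1)$; see \cite[Chapter 6]{Krylov}.
\end{Remark}

The constant $K$ in Proposition \ref{prop:smooth} may depend on $d$. By \eqref{eq:inversion}, Assumption \ref{ass:f} holds uniformly in $d$ when $f(\theta)=h(\ell^1\cdot\theta,\dots,\ell^m\cdot\theta)$, with a fixed $h\in C_c^\infty(\R^m)$ and $|\ell^j|\le1$. It also holds uniformly for averages of such functions over $(\ell^1,\dots,\ell^m)$. The next result gives a dimension-free bound on the solution as well. It limits the dependence of $f$ on the Hessian, but not $T$, the size of $g$, or the dependence on $(u,Du)$.

\begin{Proposition}\label{prop:exist}
There is $\delta>0$, depending only on $\alpha$, with the following property. Suppose that Assumption \ref{ass:f} holds, that $\|Jg\|_{C^\alpha}\le K$, and that $|\nabla_2f|\le\delta$. Then Assumptions \ref{ass:f} and \ref{ass:u} hold with $K$ replaced by a constant depending only on $(T,\alpha,K)$.
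\end{Proposition}

\begin{proof}
(i) For $\beta\ge1$, write $\|G\|_*:=\sup_te^{-\beta(T-t)}\|G(t,\cdot)\|_{C^\alpha}$. If $G$ is continuous and $\|G\|_*<\infty$, then
$$
u_G(t,\cdot):=P^0_{T-t}g+\int_0^{T-t}P^0_\tau G(t+\tau,\cdot)\,d\tau
$$
is a classical solution of $\partial_tu+\frac12\Delta u+G=0$; see \cite[Chapter 1]{Friedman}. We use Lemma \ref{lem:kernel} with $p=0$, and with the $L^2$ norm in place of the $L^{2q}$ norm. The constant in \eqref{eq:weight2} is then absolute, and $e^{-\tau/2}\|H\|_2\le2\min(1,r/\sqrt\tau)$ in all cases. Also $e^{-\beta\tau/2}(\tau^{1/2}+\tau^{1-\alpha/2})\le2\beta^{-1/2}$. Integrating \eqref{eq:weight2} against $e^{-\beta\tau}d\tau$, we find $C_\alpha\ge1$, depending only on $\alpha$, such that
\begin{equation}\label{eq:schauder}
\|(u_G,Du_G)\|_*\le K+C_\alpha\beta^{-1/2}\|G\|_*,\qquad\|D^2u_G\|_*\le K+C_\alpha\|G\|_* .
\end{equation}
Take $\delta:=1/(4C_\alpha)$ and $\beta:=16C_\alpha^2K^4$. Then
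$$
\|f(\cdot,Ju_G)\|_*\le K+K^2\|(u_G,Du_G)\|_*+\delta\|D^2u_G\|_*\le3K^3+\tfrac12\|G\|_* .
$$
So $G\mapsto f(\cdot,Ju_G)$ maps $\mathcal B:=\{G\mbox{ continuous}:\|G\|_*\le6K^3\}$ into itself.

(ii) The set $\mathcal B$ is convex, and closed under locally uniform convergence. For $G\in\mathcal B$, both $\partial_tu_G$ and $\|Ju_G(t,\cdot)\|_{C^\alpha}$ are uniformly bounded. By interpolation, the functions $Ju_G$ are equicontinuous on $[0,T]\times\R^d$. If $G_j\to G$ in $\mathcal B$, then $u_{G_j}\to u_G$ pointwise, and hence $Ju_{G_j}\to Ju_G$ locally uniformly. Since $f$ is continuous, our map is continuous and has relatively compact image. The Schauder--Tychonoff theorem gives a fixed point $G$, and $u_G$ solves \eqref{eq:PDE}. The bound on $Ju_G$ follows from \eqref{eq:schauder}. Finally, $I+2\nabla_2f\ge(1-2\delta)I\ge\frac12I$.
\end{proof}

\section{Further results}\label{sec:further}

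\paragraph{Semilinear PDEs with a general diffusion}
Without dependence on the Hessian, neither pairs nor H\"older regularity are needed. Consider
\begin{equation}\label{eq:semi}
\partial_tu+\mu\cdot Du+\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2u)+f(t,x,u,Du)=0,\qquad u(T,\cdot)=g.
\end{equation}
As in \cite[Theorem 3.12]{HOTTW}, we assume that $g$ is bounded and Lipschitz, that $\mu,\sigma$ and their space gradients are bounded and continuous, and that $\sigma$ is uniformly elliptic.

Let $X$ now be the associated diffusion started from $(t,x)$, and let $X'$ be an independent copy. The Bismut--Elworthy--Li formula \cite[Proposition 3.7]{HOTTW} states that, for bounded measurable $\phi$ and $s>t$,
$$
D_x\E[\phi(X_s)]=\E[\phi(X_s)\Wc_s],\qquad\Wc_s:=\frac1{s-t}\int_t^s\big(\sigma^{-1}(s',X_{s'})D_xX_{s'}\big)^\top dW_{s'} .
$$
By the Burkholder--Davis--Gundy inequality, $\|\Wc_s\|_{2q}=O((s-t)^{-1/2})$ and $\|X_s-x\|_{2q}=O((s-t)^{1/2})$, uniformly in $(t,x)$. So there is a finite $K_q\ge\sup|g|$ such that, for all $t<s\le T$, all $x$ and all unit vectors $b$,
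\begin{equation}\label{eq:Kq}
\sqrt{s-t}\,\|b\cdot\Wc_s\|_q\le K_q,\qquad\big\|(g(X_T)-g(X'_T))\,b\cdot\Wc_T\big\|_q\le K_q .
\end{equation}
For Brownian motion, Gaussian concentration gives a value of $K_q$ which depends only on $q$, $\sup|g|$ and the Lipschitz constant of $g$.

By a \emph{mild solution} we mean a bounded measurable $u$, differentiable in $x$ for $t<T$ with bounded gradient, such that
\begin{equation}\label{eq:mild}
u(t,x)=\E\Big[g(X_T)+\int_t^Tf\big(s,X_s,(u,Du)(s,X_s)\big)\,ds\Big].
\end{equation}

Let $f$ have the form \eqref{eq:f} with $\theta\in\R\times\R^d$. The frequencies may now depend measurably on $(t,x)$. States are triples $(t,x,\ell)$ with $t<T$ and $\ell\in\R\times\R^d$. A particle draws, independently, the paths $X$ and $X'$, a parameter $\zeta$ from $\nu$, and a lifetime $\tau$ with density $1/(2\sqrt{T\tau})$ on $(0,T)$. With $s:=t+\tau$, it returns
\begin{align}
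\psi:={}&\ell_0\,g(X_T)+\big(g(X_T)-g(X'_T)\big)\,\ell_1\cdot\Wc_T\nonumber\\
&+\1_{\{s<T\}}\,2\sqrt{T\tau}\,(\ell_0+\ell_1\cdot\Wc_s)\,\Re\Big(c_\zeta(s,X_s)\,\Ec\big(s,\delta_{X_s},\xi_\zeta(s,X_s)\big)\Big).\label{eq:psisemi}
\end{align}
Its only children are those of the subroutine $\Ec$, which is called when $s<T$.

\begin{Theorem}\label{thm:semi}
Suppose that $|c_\zeta(t,x)|\le K$ and $\int|\xi_\zeta(t,x)|^2\nu(d\zeta)\le K^2$ for all $(t,x)$. Let
$$
R:=2K_q+6K(T+\sqrt T K_q),\qquad n\ge\max(R^2,q).
$$
Then \eqref{eq:semi} has a unique mild solution $u$, and the rule \eqref{eq:psisemi} satisfies
$$
\E[\psi(t,x,\ell)]=\ell\cdot(u,Du)(t,x),\qquad\|\psi(t,x,\ell)\|_q\le R|\ell|,\qquad\E[\Nc(t,x,\ell)]\le4e^{8K^4n^2}.
$$
\end{Theorem}

\begin{proof}
(i) The function $f$ is bounded by $K$ and is $K^2$-Lipschitz in $\theta$. By \eqref{eq:Kq}, we may differentiate \eqref{eq:mild} under the integral. Since $\E[g(X'_T)\Wc_T]=0$, mild solutions correspond to bounded measurable solutions $U=(u,Du)$ of
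\begin{equation}\label{eq:fixed}
U(t,x)=\E\Big[\big(g(X_T),\,(g(X_T)-g(X'_T))\Wc_T\big)+\int_t^T(1,\Wc_s)\,f\big(s,X_s,U(s,X_s)\big)\,ds\Big].
\end{equation}
For large $\beta$, the right side is a contraction in the norm $\sup e^{-\beta(T-t)}|U(t,x)|$. This gives existence and uniqueness. By \eqref{eq:Kq} and \eqref{eq:fixed}, $|U|\le R$.

(ii) Apply Proposition \ref{prop:verif} with $V:=\ell\cdot U(t,x)$ and $\bar w:=R|\ell|$. In the one-step experiment, condition on $(\tau,X,X')$. By Lemma \ref{lem:poisson}, the real part in \eqref{eq:psisemi} has mean $f(s,X_s,U(s,X_s))$ and $L^q$ norm at most $3K$. So the output has mean $V$ by \eqref{eq:fixed}, and $L^q$ norm at most $R|\ell|$ by \eqref{eq:Kq}.

Take $\Phi:=e^{\beta(T-t)}$ with $\beta T=8K^4n^2$. Given $\tau$, the mean number of children is at most $2K^2n$. Condition (a) follows from
$$
2K^2n\,\E[e^{-\beta\tau}]\le K^2n\sqrt{\frac{\pi}{\beta T}}=\sqrt{\frac\pi8}<\frac34 .\qedhere
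$$
\end{proof}

\paragraph{Polynomial generators up to the blow-up time}
The polynomial generators of \cite{HOTTW} have the form
\begin{equation}\label{eq:poly}
f(t,x,y,z)=h\big(t,x,y,b_1(t,x)\cdot z,\dots,b_m(t,x)\cdot z\big).
\end{equation}
Here $h(t,x,\cdot)$ is a polynomial of fixed degree, and its coefficients and the $b_j$ are bounded and continuous.

\begin{Corollary}\label{cor:poly}
Let $u$ be a mild solution of \eqref{eq:semi} on $[0,T]$, with the generator \eqref{eq:poly}. Then, after a cutoff of $h$, the conclusions of Theorem \ref{thm:semi} hold for $u$. The constant $K$ depends only on $m$, the degree of $h$, and bounds on the coefficients of $h$, on $|b_j|$, on $|u|$ and on $|b_j\cdot Du|$.
\end{Corollary}

\begin{proof}
Multiply $h(t,x,\cdot)$ by a function in $C_c^\infty(\R^{m+1})$ which equals $1$ on a ball containing the range of $(u,b_1\cdot Du,\dots,b_m\cdot Du)$. Then $u$ is still a mild solution. Formula \eqref{eq:inversion} in $\R^{m+1}$, with $q=2$, gives the form \eqref{eq:f} with frequencies $\big(\xi^0,\sum_j\xi^jb_j(t,x)\big)$.
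\end{proof}

\begin{Remark}
The proofs of \cite[Theorems 3.5 and 3.12]{HOTTW} show that their explicit smallness conditions produce a mild solution. For polynomial generators, Corollary \ref{cor:poly} therefore applies whenever \cite[Theorem 3.12]{HOTTW} does. The converse fails. For $f=-y^2$ and $g=1$, the solution $u=1/(1+T-t)$ exists for every $T$. The first absolute moment $I(T)$ of the product in \cite{HOTTW} satisfies $I(T)=1+\int_0^TI(s)^2ds$, whatever the lifetime density, so it is infinite for $T\ge1$. Comparison equations of this kind are studied in \cite{BRT}.
\end{Remark}

\section{The Monte Carlo algorithm}\label{sec:MC}

\paragraph{Complexity}
We assign unit cost to arithmetic operations, to elementary functions, and to sampling a scalar uniform or normal variable. We assign cost $O(d^3)$ to the spectral decomposition of a symmetric matrix, to a sample from $\nu$, and to an evaluation of $\xi_\zeta$, $c_\zeta$ or $Jg$.

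\begin{Corollary}
Let Assumptions \ref{ass:f} and \ref{ass:u} hold with $q=2$, and take $n=n_0$. Let $|\ell|\le1$ and $\eps\in(0,1]$. The average of $\lceil R^2\eps^{-2}\rceil$ independent copies of $\psi(t,x,\ell)$ is an unbiased estimator of $\ell\cdot Ju(t,x)$, with root mean square error at most $\eps$. Its expected cost is at most $Cd^3\eps^{-2}$, where $C$ depends only on $(T,\alpha,K)$.
\end{Corollary}

\begin{proof}
The error bound follows from Theorem \ref{thm:main}. The distribution function of $\rho_r$ has an explicit inverse, and a Poisson variable $N$ can be sampled in $O(1+N)$ steps. Apart from the work of its descendants, a particle thus costs $O(nd^3)$, plus $O(d^2)$ for each child. One copy therefore has expected cost $O(nd^3N_*)$.
\end{proof}

\paragraph{Limits of the result}
The choice of $n$ requires an upper bound for $K$, and so an a priori estimate on the solution. Our bound on $N_*$ is very large, and we make no claim about practical efficiency. Uniformity in $d$ requires $K$ to be uniform in $d$, which is a real restriction on both $f$ and $u$. Degenerate equations are not covered. Neither are nonlinearities that are merely Lipschitz, such as Bellman operators with corners. In the semilinear case, the multilevel Picard method does handle the latter.

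\begin{thebibliography}{99}

\bibitem{AHR} J. An, C. Henderson and L. Ryzhik, Voting models and semilinear parabolic equations, \emph{Nonlinearity} 36 (2023).

\bibitem{BK} V. Bally and A. Kohatsu-Higa, A probabilistic interpretation of the parametrix method, \emph{Ann. Appl. Probab.} 25 (2015).

\bibitem{Barron} A. R. Barron, Universal approximation bounds for superpositions of a sigmoidal function, \emph{IEEE Trans. Inform. Theory} 39 (1993).

\bibitem{BPRF} A. Beskos, O. Papaspiliopoulos, G. O. Roberts and P. Fearnhead, Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes, \emph{J. R. Stat. Soc. B} 68 (2006).

\bibitem{BhK} G. Bhanot and A. D. Kennedy, Bosonic lattice gauge theory with noise, \emph{Phys. Lett. B} 157 (1985).

\bibitem{BGP} J. H. Blanchet, P. W. Glynn and Y. Pei, Unbiased multilevel Monte Carlo: stochastic optimization, steady-state simulation, quantiles, and other applications, arXiv:1904.09929.

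\bibitem{BRT} D. Bl\"omker, M. Romito and R. Tribe, A probabilistic representation for the solutions to some non-linear PDEs using pruned branching trees, arXiv:math/0505449.

\bibitem{BTW} B. Bouchard, X. Tan and X. Warin, Numerical approximation of general Lipschitz BSDEs with branching processes, arXiv:1710.10933.

\bibitem{Burk} D. L. Burkholder, Sharp inequalities for martingales and stochastic integrals, \emph{Ast\'erisque} 157--158 (1988).

\bibitem{Friedman} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{HOTTW} P. Henry-Labord\`ere, N. Oudjane, X. Tan, N. Touzi and X. Warin, Branching diffusion representation of semilinear PDEs and Monte Carlo approximation, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019). Statement numbers refer to arXiv:1603.01727.

\bibitem{HTT} P. Henry-Labord\`ere, X. Tan and N. Touzi, Unbiased simulation of stochastic differential equations, \emph{Ann. Appl. Probab.} 27 (2017).

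\bibitem{HP} Q. Huang and N. Privault, Stability analysis of a branching diffusion solver for semilinear heat equations, arXiv:2502.17853.

\bibitem{HJK} M. Hutzenthaler, A. Jentzen and T. Kruse, Overcoming the curse of dimensionality in the numerical approximation of parabolic partial differential equations with gradient-dependent nonlinearities, \emph{Found. Comput. Math.} 22 (2022).

\bibitem{HJKNW} M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen and P. von Wurstemberger, Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations, \emph{Proc. R. Soc. A} 476 (2020).

\bibitem{Krylov} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, 1987.

\bibitem{KP} N. V. Krylov and E. Priola, Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations, arXiv:1607.00957.

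\bibitem{NPP} J. Y. Nguwi, G. Penent and N. Privault, A fully nonlinear Feynman--Kac formula with derivatives of arbitrary orders, arXiv:2201.03882.

\bibitem{PZ} E. Priola and L. Zambotti, New optimal regularity results for infinite-dimensional elliptic equations, \emph{Boll. Unione Mat. Ital.} (8) 3-B (2000).

\bibitem{W1} X. Warin, Variations on branching methods for non linear PDEs, arXiv:1701.07660.

\bibitem{W2} X. Warin, Monte Carlo for high-dimensional degenerated semi linear and full non linear PDEs, arXiv:1805.05078.

\end{thebibliography}

\end{document}
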